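\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Diagonal ideals for minors of arbitrary size]{Rees Algebras of Diagonal Ideals for Minors of Arbitrary Size}
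\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13A30, 13C40; Secondary 14M12, 13A50}
\keywords{Rees algebra, determinantal ring, linear type, relation type, good filtration}

\begin{abstract}
The diagonal ideal of two determinantal rings is the kernel of the multiplication map on their tensor product. Lin proved that it is of linear type when both rings are defined by maximal minors. We allow minors of any sizes in any two submatrices of a generic matrix, over any field. We find the defining equations of the Rees algebra and compute the relation type, which decides exactly when the diagonal ideal is of linear type. We also prove that the Rees algebra is always normal and Cohen--Macaulay.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the equations and the singularities of the blow-up of a product of two determinantal varieties along its intersection with the diagonal. This blow-up underlies both the intersection product and the embedded join of the two varieties.

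Let $I=(f_1,\dots,f_u)$ be an ideal of a Noetherian ring $R$. The Rees algebra $\RR(I)=R[It]$ is a quotient of $R[z_1,\dots,z_u]$ by a homogeneous ideal. The least $e\geq1$ such that this ideal is generated in degrees at most $e$ is the \emph{relation type} of $I$. Relation type one means that $\RR(I)$ is the symmetric algebra $\Sym(I)$, and $I$ is then of \emph{linear type}. We write $\gr_I(R)=\bigoplus_e I^e/I^{e+1}$.

Let $X$ be a generic matrix over a field $k$, and let each of $I_1,I_2\subset k[X]$ be generated by the minors of some size of some submatrix of $X$. The \emph{diagonal ideal} $\DD$ of $S=k[X]/I_1\otimes_k k[X]/I_2$ is the kernel of $S\to k[X]/(I_1+I_2)$. Its special fiber ring is the coordinate ring of the embedded join, which was studied by Simis and Ulrich \cite{SU}. Lin \cite{L1} proved that $\DD$ is of linear type when $I_1$ and $I_2$ are generated by the maximal minors of two upper left submatrices, and showed in \cite{L2} that $\RR(\DD)$ is then Cohen--Macaulay. An example in \cite{L1} shows that linear type can fail for smaller minors.

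The case $I_1=I_2=I_{r+1}(X)$ is closely tied to the principal component of the first jet scheme of a determinantal variety. For $r=1$, Ko\v{s}ir and Sethuraman \cite{KS} found the equations of this component, Jonov \cite{Jo} proved that it is Cohen--Macaulay, and Ghorpade, Jonov and Sethuraman \cite{GJS} found its Hilbert series. Xu and Zuo \cite{XZ} recently obtained the Hilbert series in characteristic zero, for all $r$ and for jets of all orders, by deformation and invariant theory.

We describe $\RR(\DD)$ with no restriction on the sizes of the minors, the positions of the submatrices, or the field. Theorem \ref{equations} gives its defining equations. Theorem \ref{type} gives a closed formula for the relation type, which can be any positive integer, and lists all cases of linear type. Theorem \ref{CM} says that $\RR(\DD)$ is a normal Cohen--Macaulay domain and that $\gr_\DD(S)$ is reduced. These statements contain the results of \cite{L1,L2} quoted above. They also give the equations of the principal component of the first jet scheme for every $r$.

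The idea of the proof is as follows. We write down some relations, and we must show that their initial forms define $\gr_\DD(S)$. If the ranks of the two submatrices are bounded by $r_1$ and $r_2$, then $S$ is a ring of invariants of $\GL_{r_1}\times\GL_{r_2}$, while the essential generators of $\DD$ are invariant under the larger group $\GL_{r_1+r_2}$. This lets us filter $S$ by modules of covariants of the larger group. We show that our relations account for the presentations of all these modules, and conclude by comparing Hilbert series. Passing between the two groups is a familiar device in Howe duality \cite{KV,Ho}. The filtrations are those of Popov \cite{P} and Grosshans \cite{G}.

Section 2 states the results and reduces the first two to a key lemma. Section 3 collects the representation theory, Section 4 proves the key lemma, and Section 5 proves Theorem \ref{CM}.

\section{Main results}

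Let $k$ be a field and let $X=[x_{ij}]$, $Y=[y_{ij}]$, $Z=[z_{ij}]$ be $m\times n$ matrices of variables. We write $X_{\bp,\bq}$ for the submatrix with row set $\bp$ and column set $\bq$. For $h=1,2$ choose a set $E_h$ of $s_h$ rows, a set $F_h$ of $t_h$ columns, and an integer $0\leq r_h<\min\{s_h,t_h\}$. Let $I_h=I_{r_h+1}(X_{E_h,F_h})$, and put
\[
E=E_1\cap E_2,\quad F=F_1\cap F_2,\quad a=|E|,\quad b=|F|,\quad c=r_1+r_2 .
\]
We number the rows and columns so that $E=\{1,\dots,a\}$ and $F=\{1,\dots,b\}$. In $T=k[X,Y]$ consider the ideals
\[
\fb=I_{r_1+1}(X_{E_1,F_1})+I_{r_2+1}(Y_{E_2,F_2}),\qquad \fd=(\{x_{ij}-y_{ij}\}).
\]
Then $S=T/\fb$ and $\DD=\fd S$. Sending $z_{ij}$ to $(x_{ij}-y_{ij})t$ gives a presentation $\RR(\DD)=k[X,Y,Z]/\mathcal K$.

\begin{thm}\label{type}
The relation type of $\DD$ is $\max\{1,\rho\}$, where
\[
\rho=\min\{\,c+1,\ a,\ b,\ a+b-c-1,\ s_1+s_2-c-1,\ t_1+t_2-c-1\,\}.
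\]
Thus $\DD$ is of linear type if and only if one of the following holds:
\begin{enumerate}
\item $r_1=r_2=0$, or $\min\{a,b\}\leq1$;
\item $a+b\leq r_1+r_2+2$;
\item $s_h=r_h+1$ for $h=1,2$, or $t_h=r_h+1$ for $h=1,2$.
\end{enumerate}
\end{thm}

\begin{thm}\label{CM}
The ring $\RR(\DD)$ is a normal Cohen--Macaulay domain, and $\gr_\DD(S)$ is reduced and Cohen--Macaulay. If $E_1\subset E_2$ and $F_2\subset F_1$, then $\gr_\DD(S)$ is a normal domain.
\end{thm}

The setting of \cite[Theorem 2.1]{L1} falls under the first alternative in (3). We now introduce the equations.

\begin{defn}\label{def}
Let $\bp\subset E_1\cup E_2$ and $\bq\subset F_1\cup F_2$ have the same cardinality $l$, and put $w=|\bp\cap E|+|\bq\cap F|$. The triple $(\bp,\bq,d)$ is \emph{admissible} if
\[
1\leq d\leq\min\{w-l,\ w-c-1\}.
\]
Let $\tau$ be a variable, and let $\Omega$ be the matrix whose $(i,j)$ entry is
\[
\begin{cases}
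z_{ij}+\tau x_{ij}&\text{if }(i,j)\in E\times F,\\
(1+\tau)x_{ij}&\text{if }(i,j)\in (E_1\times F_1)\setminus(E\times F),\\
-y_{ij}&\text{if }(i,j)\in (E_2\times F_2)\setminus(E\times F),\\
0&\text{otherwise.}
\end{cases}
\]
For an admissible triple, let $f_{\bp,\bq,d}$ be the coefficient of $\tau^{w-l-d}$ in the power series
\[
(1+\tau)^{r_2-l}\det\Omega_{\bp,\bq}.
\]
Each term of the determinant has at least $w-l$ factors from $E\times F$, so each monomial of $f_{\bp,\bq,d}$ has degree at least $d$ in $Z$. For $0\leq e\leq d$ we form $f^{(e)}_{\bp,\bq,d}$ by keeping $e$ of the factors $z_{ij}$ in each monomial and replacing the others by $x_{ij}-y_{ij}$. Different choices give the same result modulo the Koszul relations
\[
g_{ij,i'j'}=z_{ij}(x_{i'j'}-y_{i'j'})-z_{i'j'}(x_{ij}-y_{ij}).
\]

Let $X^\circ$ be obtained from $X$ by setting $x_{ij}=0$ whenever both $i\notin E$ and $j\notin F$. Let $Z^\circ$ be obtained from $Z$ by setting the entries outside $E\times F$ to zero. We write $\Psi_{\bp,\bq,d}$ for the part of degree $d$ in $Z$ of $\det(X^\circ+Z^\circ)_{\bp,\bq}$.
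\end{defn}

\begin{example}
Let $m=n=3$, $I_1=I_3(X)$ and $I_2=I_2(X)$. Then $\rho=2$. For $\bp=\bq=\{1,2,3\}$ and $d=2$ we take the coefficient of $\tau$ in $(1+\tau)^{-2}\det(Z+\tau X)$, which is
\[
f_{\bp,\bq,2}=\sum_{i,j}x_{ij}\frac{\partial\det Z}{\partial z_{ij}}-2\det Z .
\]
Modulo the Koszul relations, $f^{(2)}_{\bp,\bq,2}$ is the quadratic equation of \cite[Example 2.2]{L1}.
\end{example}

We identify $\gr_\fd(T)$ with $k[X,Z]$, where $z_{ij}$ is the class of $x_{ij}-y_{ij}$.

\begin{lem}\label{contained}
The polynomial $f^{(0)}_{\bp,\bq,d}$ lies in $\fb\cap\fd^d$, and its class in $\fd^d/\fd^{d+1}$ is $\pm\Psi_{\bp,\bq,d}$. Moreover $f^{(e)}_{\bp,\bq,d}\in\mathcal K$ for $0\leq e\leq d$.
\end{lem}

\begin{proof}
The substitution $Z=X-Y$ turns $\Omega$ into $(1+\tau)X'-Y'$, where $X'$ and $Y'$ are $X_{E_1,F_1}$ and $Y_{E_2,F_2}$ extended by zeros. The determinant becomes $\sum_u(1+\tau)^u\mu_u$ with $\mu_u\in I_u(X')I_{l-u}(Y')$. Modulo $\fb$, only the terms with $l-r_2\leq u\leq r_1$ remain. Hence the power series is congruent to a polynomial in $\tau$ of degree at most $c-l$. Since $w-l-d>c-l$, we get $f^{(0)}_{\bp,\bq,d}\in\fb$.

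A term of $\det\Omega_{\bp,\bq}$ with $u$ factors whose row is not in $E$ and whose column is not in $F$ has $w-l+u$ factors from $E\times F$. It contributes to the part of $f_{\bp,\bq,d}$ of degree $d$ in $Z$ only if $u=0$ and every $\tau$ is taken from an entry in $E\times F$. After setting $Y=X$, this part is $\Psi_{\bp,\bq,d}$, except that the rows in $E_2\setminus E$ and the columns in $F_2\setminus F$ have changed sign.

Finally, $f^{(e)}_{\bp,\bq,d}$ maps to $f^{(0)}_{\bp,\bq,d}\,t^e$, which is zero in $S[t]$.
\end{proof}

\begin{thm}\label{equations}
The defining ideal $\mathcal K$ of $\RR(\DD)$ is generated by $\fb$, the Koszul relations $g_{ij,i'j'}$, and the polynomials $f^{(e)}_{\bp,\bq,d}$, where $(\bp,\bq,d)$ is admissible and $1\leq e\leq d\leq\rho$.
\end{thm}

Theorems \ref{type} and \ref{equations} rest on the next lemma, whose proof is in Section 4.

\begin{lem}\label{key}
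The kernel of $k[X,Z]\to\gr_\DD(S)$ is generated by $I_1+I_2$ and the $\Psi_{\bp,\bq,d}$ with $(\bp,\bq,d)$ admissible.
\end{lem}

\begin{proof}[Proof of Theorem \ref{equations}]
We first show that the triples with $d\leq\rho$ suffice in Lemma \ref{key}. For any admissible triple we have $d\leq w-l\leq\min\{a,b\}$ and
\[
d+c+1\leq w\leq\min\{a+b,\ a+l,\ b+l\}\leq\min\{a+b,\ s_1+s_2,\ t_1+t_2\}.
\]
So $d>\rho$ forces $\rho=c+1$. In that case $\Psi_{\bp,\bq,d}\in I_{c+1}(Z_{E,F})$ by Laplace expansion, and each $(c+1)$-minor of $Z_{E,F}$ is itself the $\Psi$ of an admissible triple with $d=c+1$.

Let $\varphi$ run over the minors generating $\fb$, with $d(\varphi)=0$, and over the $f^{(0)}_{\bp,\bq,d}$ having $d\leq\rho$, with $d(\varphi)=d$. Put
\[
\fb_e=\sum_\varphi\varphi\,\fd^{\max\{0,\,e-d(\varphi)\}}\ \subset\ \fb\cap\fd^e .
\]
Lemmas \ref{contained} and \ref{key} give $\fb\cap\fd^e\subset\fb_e+(\fb\cap\fd^{e+1})$. Since $\fb_{e+1}\subset\fb_e$, it follows that $\fb\cap\fd^e\subset\fb_e+\fd^u$ for all $u$. These ideals are homogeneous, so $\fb\cap\fd^e=\fb_e$.

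The kernel of $T[\fd t]\to\RR(\DD)$ is $\bigoplus_e(\fb\cap\fd^e)t^e$. It is therefore generated by the $\varphi t^e$ with $0\leq e\leq d(\varphi)$. Finally, $T[\fd t]$ is the quotient of $T[Z]$ by the Koszul relations, because $\fd$ is generated by a regular sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{type}]
The upper bound follows from Theorem \ref{equations}. Suppose $\rho\geq2$. The ideal in Lemma \ref{key} is the image of $\mathcal K$ under $Y\mapsto X$, so it is enough to show that it is not generated in $Z$-degrees less than $\rho$.

Give $z_{ij}$ weight $0$, and let the weight of $x_{ij}$ be the number of the conditions $i\in E$, $j\in F$ that hold. Then $I_1+I_2$ is homogeneous, and $\Psi_{\bp,\bq,d}$ has weight $w-2d\geq c+1-d$. The $\Psi$'s with $d<\rho$ thus have weight greater than $c+1-\rho$. It suffices to find $\Psi_{\bp,\bq,\rho}\notin(I_1+I_2)k[X,Z]$ of weight exactly $c+1-\rho$.

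We claim that there are nonnegative integers $i_0,i_1,i_2,j_1,j_2$ such that, with $i=i_0+i_1+i_2$ and $j=i_0+j_1+j_2$,
\begin{gather*}
i_h\leq t_h-b,\qquad j_h\leq s_h-a,\qquad i_0+i_h+j_h\leq r_h\qquad(h=1,2),\\
i+\rho\leq a,\qquad j+\rho\leq b,\qquad i+j=c+1-\rho .
\end{gather*}
Granting this, take a partial permutation matrix $\Pi$ with $i_0$ ones in $E\times F$, $i_h$ ones in $E\times(F_h\setminus F)$, $j_h$ ones in $(E_h\setminus E)\times F$, and no others. It is a zero of $I_1+I_2$. Let $\bp$ consist of the nonzero rows of $\Pi$ and $\rho$ more rows from $E$, and choose $\bq$ likewise. Then $w=c+1+\rho$ and $w-l=i_0+\rho$, so $(\bp,\bq,\rho)$ is admissible and has the required weight. At $X=\Pi$ the polynomial $\Psi_{\bp,\bq,\rho}$ becomes a $\rho$-minor of $Z$ up to sign, which is not zero.

To prove the claim we may assume by symmetry that $a\leq b$ and $r_1\leq r_2$. If $a>c$, then $\rho=c+1$ and we take all five integers to be zero. Let $a\leq c$. Then
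\[
\rho=\min\{a,\ a+b-c-1,\ s_1+s_2-c-1\}\geq2a-c-1 .
\]
Put $i=a-\rho$ and $j=c+1-a$. Then $0\leq i\leq j$, and the second line of conditions holds.

If $i\leq r_1$, take $i_0=i$ and $i_1=i_2=0$. We need $j_1+j_2=j-i$ with $0\leq j_h\leq\min\{s_h-a,\,r_h-i\}$. This is possible because
\[
j-i\leq s_1+s_2-2a,\quad j\leq s_1-a+r_2,\quad j\leq s_2-a+r_1,\quad i+j\leq c .
\]
If $i>r_1$, then $\rho<a-r_1\leq s_1+s_2-c-1$. Hence $\rho=a+b-c-1$ and $i=c+1-b$. Take $i_0=r_1$, $i_1=j_1=0$, $i_2=r_2+1-b$ and $j_2=r_2+1-a$. The conditions follow from $r_2<\min\{s_2,t_2\}$ and $i+j\leq c$.

The list (1)--(3) restates the inequality $\rho\leq1$.
\end{proof}

Setting $X=0$ in Lemma \ref{key} recovers the special fiber ring $k[Z]/I_{c+1}(Z_{E,F})$. We also obtain the following statement on jets. In characteristic zero, its assertion on Hilbert series is due to Xu and Zuo \cite{XZ}.

\begin{cor}\label{jets}
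Let $R=k[X]/I_{r+1}(X)$ with $r<\min\{m,n\}$. The principal component of the first jet scheme of $\operatorname{Spec}R$, that is, the closure of the tangent bundle of the smooth locus, is normal and Cohen--Macaulay. Its Hilbert series is the square of that of $R$. Its ideal is generated by the parts of degree $d$ in $Z$ of the $l$-minors of $X+Z$, for $0\leq d<2(l-r)$.
\end{cor}

\begin{proof}
Take $I_1=I_2=I_{r+1}(X)$. The coordinate ring of the jet scheme is $\Sym_R(\DD/\DD^2)$. It maps onto $\gr_\DD(S)$, isomorphically over the smooth locus. By Theorem \ref{CM}, $\gr_\DD(S)$ is a normal Cohen--Macaulay domain, so it is the coordinate ring of the principal component. It has the Hilbert series of $S=R\otimes_kR$, and Lemma \ref{key} gives the equations.
\end{proof}

\section{Some representation theory}

The assertions of Lemma \ref{key} and Theorem \ref{CM} descend along field extensions, so from now on $k$ is algebraically closed. This section recalls some known results and then gives a presentation of certain modules of covariants.

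Let $\Gamma$ be a product of general linear groups and $U=U_\Gamma$ its upper unitriangular subgroup. For a dominant weight $\nu$, let $\Delta(\nu)$ and $\nabla(\nu)$ be the Weyl and dual Weyl modules of highest weight $\nu$. The socle of $\nabla(\nu)$ is simple of highest weight $\nu$. The space of $U$-invariants of weight $\nu$ in a module $M$ is $M^U_\nu=\Hom_\Gamma(\Delta(\nu),M)$. A graded module with finite-dimensional components is \emph{good} if each component has a filtration whose factors are dual Weyl modules. In characteristic zero this is automatic.

\begin{lem}[{\cite[II.4]{Ja}, \cite{M}}]\label{good}
\leavevmode
\begin{enumerate}
\item Goodness is preserved by direct summands, extensions, tensor products, quotients by good submodules, and restriction to Levi subgroups or their direct factors.
\item If $M$ is good, then $\Ext^1_\Gamma(\Delta(\nu),M)=0$, and in each degree $\dim M^U_\nu$ is the number of factors $\nabla(\nu)$. In particular, a short exact sequence with good first term stays exact on taking $U$-invariants or $\Gamma$-invariants.
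\item If $M$ is good for $\Gamma\times\Gamma'$, then $M^{U_\Gamma}_\nu$ is good for $\Gamma'$.
\item A nonzero vector of weight $\mu+\nu$ in $\Delta(\mu)\otimes\Delta(\nu)$ generates a copy of $\Delta(\mu+\nu)$, and the quotient is filtered by Weyl modules.
\end{enumerate}
\end{lem}

The \emph{height} of a weight is the sum of its pairings with the positive coroots. Let $\Fil_eM$ be the largest submodule of $M$ all of whose weights have height at most $e$, and put $\gr_\Gamma M=\bigoplus_{e\geq0}\Fil_eM/\Fil_{e-1}M$.

\begin{lem}[{\cite[\S15]{G}}]\label{grosshans}
If $M$ is good, then each $\Fil_eM$ is good, and there is a natural isomorphism
\[
\gr_\Gamma M\cong\bigoplus_\nu M^U_\nu\otimes\nabla(\nu),
\]
in which the summand for $\nu$ lies in level equal to the height of $\nu$. If $M$ is a commutative $\Gamma$-algebra, this is an isomorphism of algebras, where $\bigoplus_\nu\nabla(\nu)\cong k[\Gamma]^U$ carries the Cartan product.
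\end{lem}

Let $N$ be a generic $s\times t$ matrix, and let $\GL_s\times\GL_t$ act on $k[N]$ by $f(N)\mapsto f(g^{\mathsf T}Ng')$. A \emph{standard bitableau} of shape $\lambda$ is the product of the minors indexed by the columns of a pair of semistandard tableaux of shape $\lambda$.

\begin{lem}[{\cite{DP,DEP,ABW}}]\label{classical}
The standard bitableaux form a basis of $k[N]$, and those whose first minor has size greater than $r$ form a basis of $I_{r+1}(N)$. Both modules have filtrations with one factor $\nabla(\lambda)\otimes\nabla(\lambda)$ for each shape $\lambda$ that occurs. If $A$ and $B$ are generic of sizes $s\times r$ and $r\times t$, then $N\mapsto AB$ induces $k[N]/I_{r+1}(N)\cong k[A,B]^{\GL_r}$.
\end{lem}

In particular, polynomial rings in vectors and covectors are good. From now on $\alpha$ and $\beta$ denote partitions with exactly $i$ and $j$ nonzero parts. Subtracting $1$ from each nonzero part gives partitions $\bar\alpha$ and $\bar\beta$. The empty minor is $1$.

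\begin{lem}\label{Uinv}
Let $\Gamma=\GL_{s'}\times\GL_{t'}$ act on the first $s'$ rows and the first $t'$ columns of $N$. Then $k[N]^U_{\alpha,\beta}$ is spanned by products $\delta g$, where $g\in k[N]^U_{\bar\alpha,\bar\beta}$ and $\delta$ is a minor whose rows meet $\{1,\dots,s'\}$ in $\{1,\dots,i\}$ and whose columns meet $\{1,\dots,t'\}$ in $\{1,\dots,j\}$. The products in which $\delta$ has size greater than $r$ span $I_{r+1}(N)^U_{\alpha,\beta}$.
\end{lem}

\begin{proof}
Consider the standard bitableaux in which the row indices $\leq s'$ fill the shape $\alpha$ and the column indices $\leq t'$ fill the shape $\beta$, in both cases with the $u$-th row filled by $u$. They are linearly independent $U$-invariants of weight $(\alpha,\beta)$. They have the stated form, with $\delta$ the first minor. By the branching rule for Schur functions, the number of them of shape $\lambda$ is the number of factors $\nabla(\alpha)\otimes\nabla(\beta)$ in the restriction of $\nabla(\lambda)\otimes\nabla(\lambda)$ to $\Gamma$. Now apply Lemmas \ref{good}(2) and \ref{classical}.
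\end{proof}

Let $A$ and $B$ be generic matrices of sizes $a\times c$ and $c\times b$, and give $P=k[A,B]$ its standard grading. The group $G=\GL_c$ acts by $f(A,B)\mapsto f(Ag,g^{-1}B)$, and $K=\GL_a\times\GL_b$ acts on the rows of $A$ and the columns of $B$. The ring $P$ is good for $G\times K$. Put $Z_0=Z_{E,F}$, and make $P$ a $k[Z_0]$-algebra by $Z_0\mapsto AB$.

\begin{defn}
Write a dominant weight of $G$ as
\[
\nu=(\alpha_1,\dots,\alpha_i,0,\dots,0,-\beta_j,\dots,-\beta_1),\qquad i+j\leq c,
\]
and let $\bar\nu$ correspond to $(\bar\alpha,\bar\beta)$. For any weight $\mu$ put $|\mu|=\sum_u|\mu_u|$. Let $L_\nu=P^{U_G}_\nu$.

Let $A^{(i)}$ consist of the first $i$ columns of $A$, and $B^{(j)}$ of the last $j$ rows of $B$ in reverse order. For $\bu\subset E$ and $\bv\subset F$, let $\mathsf a_\bu$ and $\mathsf b_\bv$ be the corresponding maximal minors of $A^{(|\bu|)}$ and $B^{(|\bv|)}$. Let $V_\nu\subset L_\nu$ be spanned by the products of minors $\mathsf a_\bu$ and $\mathsf b_\bv$ whose sizes are the column lengths of $\alpha$ and of $\beta$, respectively. This is the usual model of the $K$-module $\nabla(\alpha)\otimes\nabla(\beta)$ when $i\leq a$ and $j\leq b$, and it is zero otherwise. Multiplication of the $V_\nu$ in $P$ is the Cartan product.

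For $|\bu|=i+d$ and $|\bv|=j+d$ define the following element of $k[Z_0]\otimes P$:
\[
\theta^{\,d}_{\bu,\bv}=\sum_{\bu_0,\bv_0}\varepsilon(\bu_0,\bu)\,\varepsilon(\bv_0,\bv)\,\det Z_{\bu_0,\bv_0}\otimes\mathsf a_{\bu\setminus\bu_0}\mathsf b_{\bv\setminus\bv_0}.
\]
Here $\bu_0\subset\bu$ and $\bv_0\subset\bv$ have $d$ elements, and $\varepsilon(\bu_0,\bu)$ is the sign of the shuffle moving $\bu_0$ to the front of $\bu$.
\end{defn}

In characteristic zero the $L_\nu$ are the unitary highest weight modules of Howe duality, and their resolutions are known \cite{KV,EW}; see also \cite{EH}. We need a presentation valid in every characteristic.

\begin{lem}\label{covariants}
The map $k[Z_0]\otimes V_\nu\to L_\nu$ is surjective. Its kernel is generated over $k[Z_0]$ by the spaces $\theta^{\,d}_{\bu,\bv}V_{\bar\nu}$ with $|\bu|=i+d$, $|\bv|=j+d$ and $i+j+d>c$.
\end{lem}

\begin{proof}
Let $\xi$, $\eta$ and $W$ be generic matrices of sizes $c\times i$, $j\times c$ and $j\times i$. Put
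\[
N=\begin{bmatrix}W&B^{(j)}\\A^{(i)}&Z_0\end{bmatrix},\qquad \fc=I_{c+1}(N),\qquad Q=k[N]/\fc .
\]
By Lemma \ref{classical}, the substitution $N\mapsto\left[\begin{smallmatrix}\eta\xi&\eta B\\A\xi&AB\end{smallmatrix}\right]$ identifies $Q$ with $(P\otimes k[\xi,\eta])^G$. The group $\Gamma=\GL_j\times\GL_i$ acts on the first $j$ rows and first $i$ columns of $N$, and compatibly on $\eta$ and $\xi$. Let $\xi_0,\eta_0$ be the constant matrices with $A\xi_0=A^{(i)}$ and $\eta_0B=B^{(j)}$. Since $i+j\leq c$, we have $\eta_0\xi_0=0$. Evaluation at $(\xi_0,\eta_0)$ gives a map $\pi\colon Q\to P$ that sends $W$ to $0$ and $Z_0$ to $AB$, and fixes $A^{(i)}$ and $B^{(j)}$. Repeated use of Lemma \ref{Uinv} gives
\begin{equation}\label{free}
k[A^{(i)},B^{(j)},Z_0]^{U_\Gamma}_{\beta,\alpha}=k[Z_0]\otimes V_\nu .
\end{equation}

\emph{Surjectivity.} Let $\Theta=k[\xi,\eta]^{U_\Gamma}_{\beta,\alpha}$. Its dual is the $G$-module
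\[
\Theta^*=\Delta(\alpha_1,\dots,\alpha_i,0,\dots,0)\otimes\Delta(0,\dots,0,-\beta_j,\dots,-\beta_1),
\]
and evaluation at $(\xi_0,\eta_0)$ is a nonzero vector of weight $\nu$ in it. By Lemma \ref{good}(2) and (4), the map
\[
\pi\colon Q^{U_\Gamma}_{\beta,\alpha}=\Hom_G(\Theta^*,P)\longrightarrow\Hom_G(\Delta(\nu),P)=L_\nu
\]
is onto. Since $\fc$ is good for $\Gamma$, the map $k[N]^{U_\Gamma}\to Q^{U_\Gamma}$ is onto as well. In weight $(\beta,\alpha)$ the composite factors through \eqref{free}.

\emph{The kernel of $\pi$.} In the scheme $\eta\xi=0$, the locus where $\xi$ has rank $i-e$ has codimension $ij+e(c-i-j+e)$ in the space of all pairs. This exceeds $ij$ when $e>0$. Where $e=0$ the scheme is smooth and irreducible. So it is an integral complete intersection. The orbit of $(\xi_0,\eta_0)$ consists of all its points at which both matrices have full rank, and is dense.

Divide $P\otimes k[\xi,\eta]$ by the entries of $\eta\xi$, one at a time. These are $G$-invariant and form a regular sequence. By Lemma \ref{good}, each quotient is good for $G$, and each division commutes with taking invariants. Therefore the entries of $W$ form a regular sequence on $Q$, and
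\[
Q/WQ=\bigl(P\otimes k[\xi,\eta]/(\eta\xi)\bigr)^G .
\]
By density of the orbit, $\pi$ embeds $Q/WQ$ in $P$. Let $\bar\fc$ be the image of $\fc$ in $k[A^{(i)},B^{(j)},Z_0]$. By \eqref{free}, the kernel we want is $\bar\fc^{\,U_\Gamma}_{\beta,\alpha}$.

\emph{Lifting invariants.} The graded modules $k[N]$ and $Q$ are free over $k[W]$. Hence so is $\fc$, and $\bar\fc=\fc/W\fc$. We show by induction on the degree $u$ that $(W\fc)_u$ and $\bar\fc_u$ are good for $\Gamma$. The $W$-adic filtration of $(W\fc)_u$ has factors $k[W]_e\otimes\bar\fc_{u-e}$ with $e\geq1$, which are good by induction. So $(W\fc)_u$ is good, and so is $\bar\fc_u=\fc_u/(W\fc)_u$.

It follows that $\fc^{U_\Gamma}\to\bar\fc^{\,U_\Gamma}$ is onto. By Lemma \ref{Uinv}, $\fc^{U_\Gamma}_{\beta,\alpha}$ is spanned by products $\delta g$, where $\delta$ is a minor of $N$ of some size $i+j+d>c$ that contains the whole block $W$. On setting $W=0$, Laplace expansion turns $\delta$ into some $\pm\theta^{\,d}_{\bu,\bv}$, while $g$ becomes an element of $k[Z_0]\otimes V_{\bar\nu}$.
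\end{proof}

In particular $L_\nu=\bigoplus_{e\geq0}L_{\nu,e}$, where $L_{\nu,e}=k[Z_0]_eV_\nu$ is the component of degree $|\nu|+2e$.

\section{The associated graded ring}

In this section we prove Lemma \ref{key}. We use $G$ to express the Hilbert series of $S$ in terms of the $L_\nu$. We then use $K$ to bound the Hilbert series of the ring defined by the $\Psi$'s by the same expression.

We first remove the variables that play no role. Let
\[
S_0=k[X_{E_1,F_1}]/I_{r_1+1}(X_{E_1,F_1})\otimes k[Y_{E_2,F_2}]/I_{r_2+1}(Y_{E_2,F_2}),
\]
and let $\DD_0\subset S_0$ be generated by the entries of $(X-Y)_{E,F}$. Let $R_0$ be the polynomial ring in the $x_{ij}$ with $(i,j)\in(E_1\times F_1)\cup(E_2\times F_2)$, and let $\mathbf x'$ be the remaining $x_{ij}$. Let $\mathbf z'$ be the differences $x_{ij}-y_{ij}$ with $(i,j)\notin E\times F$. Then $S=S_0[\mathbf x',\mathbf z']$ is a polynomial ring over $S_0$, and $\DD=(\DD_0,\mathbf z')$. Hence
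\begin{equation}\label{reduce}
\gr_\DD(S)=\gr_{\DD_0}(S_0)[\mathbf x',\mathbf z'],\qquad \bar S:=S_0/\DD_0=R_0/(I_1+I_2),
\end{equation}
where the last identification sends $y_{ij}$ to $x_{ij}$. The group $K$ acts on $S_0$, $R_0$ and $\bar S$ through the rows $E$ and the columns $F$.

Write $X_{E_1,F_1}=A_1B_1$ and $Y_{E_2,F_2}=-A_2B_2$, with $A_h$ and $B_h$ generic of sizes $s_h\times r_h$ and $r_h\times t_h$. Take $A$ to be the rows $E$ of $A_1$ and $A_2$ placed side by side, and $B$ to be the columns $F$ of $B_1$ placed above those of $B_2$. Let $P'$ be the polynomial ring in the other entries. With $H=\GL_{r_1}\times\GL_{r_2}\subset G$, Lemma \ref{classical} gives
\[
S_0=(P\otimes P')^H,\qquad (X-Y)_{E,F}=AB .
\]
We use the standard grading of $P\otimes P'$, so $x_{ij}$, $y_{ij}$ and $z_{ij}$ now have degree two.

Filter $S_0$ by the subspaces $(\Fil_eP\otimes P')^H$, where $\Fil$ refers to $G$. We write $\gr$ without a subscript for this filtration and the ones it induces. The filtration is multiplicative, $K$-stable, and finite in each degree. Since $H$ is a Levi subgroup of $G$, the modules $\Fil_eP\otimes P'$ are good for $H$. Lemmas \ref{good} and \ref{grosshans} therefore give a $K$-equivariant isomorphism of graded $k[Z_0]$-algebras
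\begin{equation}\label{grS}
\gr S_0=\bigoplus_\nu L_\nu\otimes M_\nu,\qquad M_\nu=(\nabla(\nu)\otimes P')^H .
\end{equation}
The group $K$ acts trivially on $M_\nu$.

\begin{lem}\label{powers}
For every $e\geq0$ we have $\gr(\DD_0^e)=\bigoplus_\nu\bigoplus_{e'\geq e}L_{\nu,e'}\otimes M_\nu$.
\end{lem}

\begin{proof}
By Lemma \ref{covariants}, the right side is $(Z_0)^e\gr S_0$, which is contained in the left side.

Conversely, let $\fa\subset P$ be generated by the entries of $AB$. These are $G$-invariant, so every weight $\mu$ of $\fa^e$ in degree $u$ is a weight of $P_{u-2e}$, and thus $|\mu|\leq u-2e$. The same holds for the submodule $\gr(\fa^e)_u$ of $\bigoplus_\nu L_\nu\otimes\nabla(\nu)$. If its projection to the summand for $\nu$ is nonzero, then this projection meets the socle, and so has $\nu$ as a weight. Hence $u\geq|\nu|+2e$. This shows that $\gr(\fa^e)\subset\bigoplus_\nu\bigoplus_{e'\geq e}L_{\nu,e'}\otimes\nabla(\nu)$. Since $\DD_0^e\subset\fa^e\otimes P'$, the lemma follows.
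\end{proof}

\begin{lem}\label{Sbar}
The $K$-module $\bar S$ is good, and $C_{\alpha,\beta}=\bar S^{U_K}_{\alpha,\beta}$ has the following properties.
\begin{enumerate}
\item $C_{\alpha,\beta}=0$ unless $i\leq a$, $j\leq b$ and $i+j\leq c$. In that range, let $C_\nu$ be $C_{\alpha,\beta}$ with its degrees lowered by $|\nu|$. Then $\bigoplus_\nu L_\nu\otimes C_\nu$ has the same Hilbert series as $S_0$.
\item $C_{\alpha,\beta}$ is spanned by products $\delta g$, where $g\in C_{\bar\alpha,\bar\beta}$ and
\[
\delta=\det X^\circ_{\{1,\dots,i\}\cup\bp',\ \{1,\dots,j\}\cup\bq'}
\]
for some $\bp'\subset(E_1\cup E_2)\setminus E$ and $\bq'\subset(F_1\cup F_2)\setminus F$.
\end{enumerate}
\end{lem}

\begin{proof}
Each $L_{\nu,e}$ is good for $K$ by Lemma \ref{good}(3). So Lemma \ref{powers} with $e=1$ shows that $\DD_0$ is good, and that $\bar S$ has a filtration with associated graded module $\bigoplus_\nu V_\nu\otimes M_\nu$. Thus $\bar S$ is good and $C_{\alpha,\beta}$ vanishes outside the stated range. Inside it, $C_\nu\cong M_\nu$ as graded vector spaces. Since $L_\nu=0$ when $V_\nu=0$, (1) follows from \eqref{grS}.

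The surjections $k[X_{E_1,F_1},Y_{E_2,F_2}]\to S_0\to\bar S$ have good kernels, the first by Lemmas \ref{good}(1) and \ref{classical}. So they are onto on $U_K$-invariants. The composite factors through $R_0$, hence $R_0^{U_K}\to\bar S^{U_K}$ is onto. Now $R_0$ is obtained by adjoining $K$-invariant variables to the ring generated by the entries of $X^\circ_{E_1\cup E_2,F_1\cup F_2}$. The latter ring is an equivariant retract of $k[X_{E_1\cup E_2,F_1\cup F_2}]$. So (2) follows from Lemma \ref{Uinv}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Let $\mathcal N\subset\bar S[Z_0]$ be generated by the $\Psi_{\bp,\bq,d}$ for all admissible triples. By Lemma \ref{contained} and \eqref{reduce} there is a surjection $\bar S[Z_0]/\mathcal N\to\gr_{\DD_0}(S_0)$, and we must show that it is injective. The target has the Hilbert series of $S_0$. By Lemma \ref{Sbar}(1), it suffices to bound the Hilbert series of the source, coefficientwise, by that of $\bigoplus_\nu L_\nu\otimes C_\nu$.

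Apply Lemma \ref{grosshans} to the $K$-algebra $\bar S$, and extend the filtration to $\bar S[Z_0]$ by placing $Z_0$ in level zero. The associated graded algebra is
\[
\bigoplus_\nu k[Z_0]\otimes V_\nu\otimes C_\nu .
\]
Let $\mathcal N^*$ be the ideal induced there by $\mathcal N$. By Lemma \ref{covariants}, the bound follows once we show that
\begin{equation}\label{goal}
\theta^{\,d}_{\bu,\bv}V_{\bar\nu}\otimes C_\nu\subset\mathcal N^*
\qquad\text{if } |\bu|=i+d,\ |\bv|=j+d,\ i+j+d>c .
\end{equation}

Let $\delta\neq0$ be a minor as in Lemma \ref{Sbar}(2), and put $\bp=\bu\cup\bp'$ and $\bq=\bv\cup\bq'$. In $\delta$, the rows $\bp'$ are supported in $j$ columns, so $|\bp'|\leq j$. We have $w=i+j+2d$ and $l=i+d+|\bp'|$, and $d\geq1$ because $i+j\leq c$. Hence $(\bp,\bq,d)$ is admissible. Since the rows $E$ and the columns $F$ come first, Laplace expansion gives
\[
\Psi_{\bp,\bq,d}=\sum_{\bu_0,\bv_0}\varepsilon(\bu_0,\bu)\,\varepsilon(\bv_0,\bv)\,\det Z_{\bu_0,\bv_0}\,\det X^\circ_{\bp\setminus\bu_0,\ \bq\setminus\bv_0}.
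\]
For $\bu_1\subset E$ and $\bv_1\subset F$ of sizes $i$ and $j$, the rule
\[
\mathsf a_{\bu_1}\mathsf b_{\bv_1}\longmapsto\det X^\circ_{\bu_1\cup\bp',\ \bv_1\cup\bq'}
\]
defines a $K$-map $\nabla(1^i)\otimes\nabla(1^j)\to\bar S$ that takes the highest weight vector to $\delta$. By the naturality in Lemma \ref{grosshans}, all these minors lie in the level of $\delta$, where their classes are $\mathsf a_{\bu_1}\mathsf b_{\bv_1}\otimes\delta$. The class of $\Psi_{\bp,\bq,d}$ in that level is therefore $\theta^{\,d}_{\bu,\bv}\otimes\delta$, and so this element lies in $\mathcal N^*$. Multiplying by $V_{\bar\nu}\otimes C_{\bar\nu}$ and using Lemma \ref{Sbar}(2), we obtain \eqref{goal}.
\end{proof}

\section{Normality and Cohen--Macaulayness}

In this section we prove Theorem \ref{CM} by degenerating $\RR(\DD)$ to a ring of torus invariants. We need two lemmas.

\begin{lem}\label{invariants}
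Let $\Gamma$ act linearly on a polynomial ring $\Sigma$ that is a good module, and let $0\neq f\in\Sigma^U$. If a torus acts rationally on the algebra $\Sigma^U[1/f]$, then the ring of invariants is a finitely generated normal Cohen--Macaulay domain.
\end{lem}

\begin{proof}
In positive characteristic, $\Sigma^U$ is finitely generated and strongly $F$-regular by the main theorem of Hashimoto \cite{Ha}. Strong $F$-regularity passes to localizations and direct summands, and implies the normal and Cohen--Macaulay properties \cite{HH}. In characteristic zero, $\Sigma^U$ is finitely generated and has rational singularities \cite{P}. Rational singularities pass to localizations, and to torus invariants by Boutot's theorem \cite{B}.
\end{proof}

\begin{lem}\label{deform}
Let $R$ be a positively graded $k$-algebra with degree zero part $k$. Suppose that $k\subset\Fil_0R\subset\Fil_1R\subset\cdots$ is an exhaustive multiplicative filtration by graded subspaces. If $\gr R$ is a finitely generated normal Cohen--Macaulay domain, then so is $R$.
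\end{lem}

\begin{proof}
The ring $\tilde R=\bigoplus_e(\Fil_eR)\sigma^e$ is positively graded, with $\deg\sigma=1$. The element $\sigma$ is a nonzerodivisor and $\tilde R/\sigma\tilde R=\gr R$. Hence $\tilde R$ is finitely generated. It is a normal Cohen--Macaulay domain at its homogeneous maximal ideal, and so everywhere. Finally, $\tilde R[1/\sigma]=R[\sigma,\sigma^{-1}]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CM}]
Extend the filtration of $S_0$ to $S[t]=S_0[\mathbf x',\mathbf z',t]$ by placing the new variables in level zero. Let $M=\bigoplus_\nu M_\nu=(k[G]^{U_G}\otimes P')^H$. The ring
\[
\mathcal B=P^{U_G}\otimes M\otimes k[\mathbf x',\mathbf z',t]
\]
is multigraded by the weight $\nu$ and the degree $u$ in $P^{U_G}$, the index $\nu'$ in $M$, the number $e'$ of factors from $\mathbf z'$, and the exponent $e$ of $t$. By \eqref{grS} and Lemma \ref{powers}, $\gr\RR(\DD)$ is the sum of the components of $\mathcal B$ with
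\[
\nu=\nu'\qquad\text{and}\qquad|\nu|\leq u+2e'-2e .
\]
For dominant $\nu$ we have $|\nu|=\max_{0\leq p\leq c}\ell_p(\nu)$, where
\[
\ell_p(\nu)=\nu_1+\dots+\nu_p-\nu_{p+1}-\dots-\nu_c .
\]
Adjoin variables $\sigma_0,\dots,\sigma_c$. Consider the subring of $\mathcal B[\sigma_0,\dots,\sigma_c]$ in which $\nu=\nu'$ and the exponent of each $\sigma_p$ equals $u+2e'-2e-\ell_p(\nu)$. These conditions are linear, so this is the ring of invariants of a torus. Setting all $\sigma_p=1$ maps it isomorphically onto $\gr\RR(\DD)$.

Write $k[G]=k[\Xi][1/\det\Xi]$ with $\Xi$ a generic $c\times c$ matrix, and let
\[
\Sigma=P\otimes k[\Xi]\otimes P'\otimes k[\mathbf x',\mathbf z',t,\sigma_0,\dots,\sigma_c].
\]
Let $\Gamma=G\times G\times H$. The first factor acts on $P$, the second acts on one side of $\Xi$, and $H$ acts on the other side of $\Xi$ and on $P'$. Then $\Sigma$ is good. The $H$-invariants of a module are its $U_H$-invariants of weight zero. So $\mathcal B[\sigma_0,\dots,\sigma_c]$ is the ring of invariants of the diagonal torus of $H$ in $\Sigma^{U_\Gamma}[1/\det\Xi]$. The multigrading above is defined on this larger ring and commutes with that torus. Lemma \ref{invariants} therefore applies to $\gr\RR(\DD)$, and Lemma \ref{deform} shows that $\RR(\DD)$ is a normal Cohen--Macaulay domain. The same argument without the extra variables shows that $\gr S_0$ is a finitely generated normal Cohen--Macaulay domain.

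Since $S$ and $\RR(\DD)$ are Cohen--Macaulay domains, $\gr_\DD(S)$ is Cohen--Macaulay by \cite[Proposition 1.1]{Hu}.

By \eqref{reduce}, it remains to study $\mathcal G=\gr_{\DD_0}(S_0)$. Lemma \ref{powers} gives
\[
\gr\mathcal G=\bigoplus_e\gr(\DD_0^e)/\gr(\DD_0^{e+1})=\bigoplus_{\nu,e}L_{\nu,e}\otimes M_\nu .
\]
Recall that $L_{\nu,e}$ has degree $|\nu|+2e$. So the product in $\gr\mathcal G$ of elements of weights $\nu$ and $\nu'$ is their product in $\gr S_0$ if $|\nu+\nu'|=|\nu|+|\nu'|$, and is zero otherwise. Since $|u\nu|=u|\nu|$ for $u\geq1$ and $\gr S_0$ is a domain, no nonzero multihomogeneous element of $\gr\mathcal G$ is nilpotent. Hence $\gr\mathcal G$ is reduced, and so is $\mathcal G$.

Finally, suppose that $E_1\subset E_2$ and $F_2\subset F_1$. The minor $\delta$ in Lemma \ref{Sbar}(2) then takes $i$ of its rows from $X_{E_1,F_1}$ and $j$ of its columns from $X_{E_2,F_2}$. It vanishes in $\bar S$ unless $i\leq r_1$ and $j\leq r_2$. Therefore $|\nu|=\ell_{r_1}(\nu)$ whenever $L_\nu\otimes M_\nu\neq0$. This function is additive, so $\gr\mathcal G\cong\gr S_0$. By Lemma \ref{deform}, $\mathcal G$ is a normal domain.
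\end{proof}

Our equations have integer coefficients, and the relation type does not depend on $k$. The last example shows that which equations are redundant can depend on $k$.

\begin{example}
Let $m=n=3$ and $I_1=I_2=I_2(X)$, so that $\rho=3$. Let $\psi_{ij}$ be the part linear in $Z$ of the $(i,j)$ cofactor of $X+Z$, and let $\Psi$ be the part quadratic in $Z$ of $\det(X+Z)$. By Lemma \ref{key}, the ideal of $\gr_\DD(S)$ is generated by $I_2(X)$, the $\psi_{ij}$, $\Psi$ and $\det Z$. We have $2\Psi=\sum_{i,j}z_{ij}\psi_{ij}$, so $\Psi$ is redundant if the characteristic is not two.

In characteristic two it is needed. Otherwise, comparing degrees in $Z$ and in each row and column, it would be a linear combination of the $z_{ij}\psi_{ij}$. But the coefficients of $x_{11}z_{22}z_{33}$, $z_{11}x_{22}z_{33}$ and $z_{11}z_{22}x_{33}$ add up to $0$ or $2$ in each $z_{ij}\psi_{ij}$, and to $3$ in $\Psi$.
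\end{example}

\begin{thebibliography}{ABW}

\bibitem[ABW]{ABW} K. Akin, D. Buchsbaum and J. Weyman, \emph{Schur functors and Schur complexes}, Adv. Math. 44 (1982), 207--278.

\bibitem[B]{B} J.-F. Boutot, \emph{Singularit\'es rationnelles et quotients par les groupes r\'eductifs}, Invent. Math. 88 (1987), 65--68.

\bibitem[DEP]{DEP} C. De Concini, D. Eisenbud and C. Procesi, \emph{Young diagrams and determinantal varieties}, Invent. Math. 56 (1980), 129--165.

\bibitem[DP]{DP} C. De Concini and C. Procesi, \emph{A characteristic free approach to invariant theory}, Adv. Math. 21 (1976), 330--354.

\bibitem[EW]{EW} T. Enright and J. Willenbring, \emph{Hilbert series, Howe duality and branching for classical groups}, Ann. of Math. 159 (2004), 337--375.

\bibitem[EH]{EH} W. Erickson and M. Hunziker, \emph{Stanley decompositions of modules of covariants}, arXiv:2312.16749.

\bibitem[GJS]{GJS} S. Ghorpade, B. Jonov and B. A. Sethuraman, \emph{Hilbert series of certain jet schemes of determinantal varieties}, Pacific J. Math. 272 (2014), 147--175.

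\bibitem[G]{G} F. Grosshans, \emph{Algebraic homogeneous spaces and invariant theory}, Lecture Notes in Math. 1673, Springer, 1997.

\bibitem[Ha]{Ha} M. Hashimoto, \emph{Good filtrations and strong $F$-regularity of the ring of $U_P$-invariants}, J. Algebra 370 (2012), 198--220; arXiv:1010.1606.

\bibitem[HH]{HH} M. Hochster and C. Huneke, \emph{Tight closure and strong $F$-regularity}, M\'em. Soc. Math. France 38 (1989), 119--133.

\bibitem[Ho]{Ho} R. Howe, \emph{Remarks on classical invariant theory}, Trans. Amer. Math. Soc. 313 (1989), 539--570.

\bibitem[Hu]{Hu} C. Huneke, \emph{On the associated graded ring of an ideal}, Illinois J. Math. 26 (1982), 121--137.

\bibitem[Ja]{Ja} J. C. Jantzen, \emph{Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.

\bibitem[Jo]{Jo} B. Jonov, \emph{Initial complex associated to a jet scheme of a determinantal variety}, arXiv:1006.3883.

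\bibitem[KV]{KV} M. Kashiwara and M. Vergne, \emph{On the Segal--Shale--Weil representations and harmonic polynomials}, Invent. Math. 44 (1978), 1--47.

\bibitem[KS]{KS} T. Ko\v{s}ir and B. A. Sethuraman, \emph{A Groebner basis for the $2\times2$ determinantal ideal mod $t^2$}, J. Algebra 292 (2005), 138--153.

\bibitem[L1]{L1} K.-N. Lin, \emph{Rees algebras of diagonal ideals}, J. Commut. Algebra 5 (2013), 359--398; arXiv:1106.0742.

\bibitem[L2]{L2} K.-N. Lin, \emph{Cohen--Macaulayness of Rees algebras of diagonal ideals}, arXiv:1106.0741.

\bibitem[M]{M} O. Mathieu, \emph{Filtrations of $G$-modules}, Ann. Sci. \'Ecole Norm. Sup. 23 (1990), 625--644.

\bibitem[P]{P} V. L. Popov, \emph{Contraction of the actions of reductive algebraic groups}, Math. USSR-Sb. 58 (1987), 311--335.

\bibitem[SU]{SU} A. Simis and B. Ulrich, \emph{On the ideal of an embedded join}, J. Algebra 226 (2000), 1--14.

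\bibitem[XZ]{XZ} Y. Xu and H. Zuo, \emph{Hilbert series of jet schemes of determinantal varieties}, arXiv:2611.40141.

\end{thebibliography}

\end{document}
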